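\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyr}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyr}{"58}
\numberwithin{equation}{section}
\newcommand{\FF}{\mathbb F}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\calB}{\mathcal B}
\newcommand{\calC}{\mathcal C}
\newcommand{\calH}{\mathcal H}
\newcommand{\calL}{\mathcal L}
\newcommand{\calP}{\mathcal P}
\newcommand{\calS}{\mathcal S}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\ram}{\mathrm{ram}}
\newcommand{\leg}[2]{\big(\tfrac{#1}{#2}\big)}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\adj}{adj}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

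\begin{document}

\title[Almost every $j$-invariant occurs in rank $2$]{Almost every rational number is the $j$-invariant of an elliptic curve of rank $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Write each rational number as $j=b^3/k$ and order by $\max(|b|^3,|k|)$. We prove that, for a set of $j$ of density $1$, some elliptic curve $E/\QQ$ with invariant $j$ has $E(\QQ)\cong\ZZ^2$. In particular, the $j$-invariants of curves of rank exactly $2$ do not form a thin set, and infinitely many such curves have surjective mod $\ell$ Galois representation for every prime $\ell$. The curves are quadratic twists found by Mestre. Their rank is computed by a $2$-descent over a cubic field that varies with $j$.
\end{abstract}

\maketitle

\section{Introduction}

The rank of an elliptic curve over $\QQ$ is bounded below by exhibiting points and above by descent. It is difficult to make the two bounds agree for infinitely many curves once the rank exceeds $1$. Zywina \cite{Z25} was the first to do so: he proved that infinitely many $j\in\QQ$ are the invariant of an elliptic curve over $\QQ$ of rank exactly $2$. He later treated each rank $r\leq 4$ over each number field \cite{Z26}; the case $r=1$ was also obtained by Koymans and Pagano \cite{KP}. Savoie \cite{Sav} has reached ranks $4$ and $6$ over $\QQ(i)$ with $j=1728$. Achenjang and Woo \cite{AW} have found special curves over $\QQ$ with infinitely many quadratic twists of rank exactly $2$.

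Zywina's descents need a rational point of order $2$, so his $j$-invariants lie in a thin subset of $\QQ$ in the sense of Serre. As far as we know, every infinite family over $\QQ$ previously shown to have an exact rank $r\geq 2$ is confined to a thin set. One expects no restriction on $j$ at all. Indeed, Mestre \cite{Mes} showed that every elliptic curve over $\QQ$ has infinitely many twists of rank \emph{at least} $2$, although such quadratic twists have density $0$ by Smith \cite{Smi}. We show that rank \emph{exactly} $2$ is attained for almost every $j$.

Guided by the formula $j=c_4^3/\Delta$, we measure $j\in\QQ$ by
\[
H(j):=\min\big\{\max(|b|^3,|k|) : b,k\in\ZZ,\ k\neq0,\ j=b^3/k\big\}.
\]
Every rational number has such a representation, and $\#\{j: H(j)\leq T\}\asymp T^{4/3}$.

\begin{thm}\label{T:main}
Let $J$ be the set of $j\in\QQ$ for which there is an elliptic curve $E/\QQ$ with invariant $j$, $E(\QQ)\cong\ZZ^2$ and $\Sha(E/\QQ)[2]=0$. Then
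\[
\lim_{T\to\infty}\frac{\#\{j\in J: H(j)\leq T\}}{\#\{j\in\QQ: H(j)\leq T\}}=1.
\]
\end{thm}

\begin{cor}\label{C:main}
The set $J$ is not thin. There are infinitely many elliptic curves $E/\QQ$, with distinct $j$-invariants, such that $E(\QQ)\cong\ZZ^2$ and $\operatorname{Gal}(\QQ(E[\ell])/\QQ)\cong\operatorname{GL}_2(\FF_\ell)$ for every prime $\ell$.
\end{cor}

The curves can be written down. For integers $a,c,m,n$, put
\begin{gather*}
R=m^4+m^2n^2+n^4,\qquad S=m^2n^2(m^2+n^2),\\
Q=aR^3+c^3S^2,\qquad d=-c(m^2+n^2)Q.
\end{gather*}
Let $\calB(X)$ be the set of $(a,c)\in\ZZ^2$ with $|a|\leq X^3$ and $|c|\leq X$.

\begin{thm}\label{T:explicit}
For all but $o(X^4)$ of the pairs $(a,c)\in\calB(X)$, there are integers $m$ and $n$ such that
\[
E^d\colon\ dy^2=ax^3+cx+1
\]
is an elliptic curve with $E^d(\QQ)\cong\ZZ^2$ and $\Sha(E^d/\QQ)[2]=0$.
\end{thm}

These are Mestre's twists, cf.~\cite{Mes,ST}. With $s=m^2+n^2$, the identity $m^2s-R=-n^4$ and its analogue with $m$ and $n$ exchanged show that $E^d$ contains the points
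\[
P_1=\Big(\frac{-R}{cm^2s},\frac{1}{c^2m^3s^2}\Big),\qquad P_2=\Big(\frac{-R}{cn^2s},\frac{1}{c^2n^3s^2}\Big).
\]
They will turn out to be a basis of $E^d(\QQ)/2E^d(\QQ)$.

\subsection{Aside: remarks concerning the method}

The two factors $m^2+n^2$ and $Q$ of $d$ have separate jobs. We are free to take for the square class of $m^2+n^2$ a product $N$ of primes congruent to $1$ modulo $4$. We choose $N$, by the twisting method of Mazur and Rubin \cite{MR}, so that a suitable Selmer group vanishes. With $N$ fixed, the ratio $m/n$ still moves on a conic, and we use this to make $Q$ a prime $q$ times a bounded factor. The prime $q$ adds at most $2$ to the Selmer rank, and $P_1$ and $P_2$ account for all of it.

For a single pair $(a,c)$, finding $q$ is an open case of Schinzel's hypothesis. We find it for most pairs, in the spirit of Skorobogatov and Sofos \cite{SS}. This requires $N$ to be very small, and hence requires control of the $2$-torsion in the class group of the cubic field defined by $x^3+cx^2+a$. The missing linear term puts the relevant pairs of ternary quadratic forms on a quadric, where they can be counted. For the parametrization see \cite{BHS}, and for counting orbits on a quadric see \cite{ABS}.

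These two requirements explain the height $H$. For the usual height of $j$ we do not prove the class group estimate. For the naive height of $y^2=x^3+Ax+B$, the factor $Q$ becomes a linear combination of $A^3$ and $B^2$, and we cannot produce the primes. We make no claim for those two orderings, and we do not prove that $J=\QQ$.

\section{Descent for quadratic twists}\label{S:descent}

We collect the facts about $2$-descent that will be needed. Let $E/\QQ$ be an elliptic curve and put $V=E[2]$. For $d\in\QQ^\times$, we identify the $2$-torsion of the quadratic twist $E^d$ with $V$. For a place $v$, put $H_v=H^1(\QQ_v,V)$ and let $\calL_v(d)\subseteq H_v$ be the image of $E^d(\QQ_v)/2E^d(\QQ_v)$ under the Kummer map. It depends only on the class of $d$ in $\QQ_v^\times/(\QQ_v^\times)^2$. The group $\Sel_2(E^d)$ consists of the $\xi\in H^1(\QQ,V)$ with $\xi_v\in\calL_v(d)$ for all $v$, and there is an exact sequence
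\begin{equation}\label{E:Sel}
0\to E^d(\QQ)/2E^d(\QQ)\to\Sel_2(E^d)\to\Sha(E^d/\QQ)[2]\to0.
\end{equation}

Each $H_v$ carries a quadratic form whose bilinear form is the Tate pairing \cite[\S4]{PR}. A subspace of $H_v$, or of a finite direct sum of these spaces, is \emph{Lagrangian} if it is its own orthogonal complement and the quadratic form vanishes on it. Every $\calL_v(d)$ is Lagrangian, since the form is unchanged by twisting \cite[Lemma~5.2]{KMR}.

\begin{lemma}\label{L:local}
Let $p$ be an odd prime.
\begin{enumerate}
\item[(i)] Suppose that $E$ has good reduction at $p$, or multiplicative reduction with discriminant of odd valuation. If $\ord_p(d)$ is even, then $\calL_p(d)=\calL_p(1)$. For good reduction this is the unramified subgroup $H_p^\ur$.
\item[(ii)] If $E$ has good reduction at $p$ and $\ord_p(d)$ is odd, then $\calL_p(d)\cap H_p^\ur=0$.
\item[(iii)] If $E$ has good reduction at $p$ and Frobenius acts on $V$ with order $2$, then $H_p$ has dimension $2$. It has exactly two Lagrangian subspaces, namely $H_p^\ur$ and a line that we call $H_p^\ram$.
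\end{enumerate}
\end{lemma}
\begin{proof}
See \cite[Lemmas~2.10 and~2.11]{MR} and \cite[Lemma~3.7]{KMR}.
\end{proof}

\begin{lemma}\label{L:global}
Let $\calP=\calP_1\sqcup\calP_2$ be a finite set of places containing $2$, $\infty$ and the bad primes of $E$. Let $L\subseteq\bigoplus_{v\in\calP_1}H_v$ be Lagrangian. Then the classes in $H^1(\QQ,V)$ that are unramified outside $\calP$ and map into $L$ have Lagrangian image in $\bigoplus_{v\in\calP_2}H_v$.
\end{lemma}
\begin{proof}
The classes unramified outside $\calP$ have a Lagrangian image $I$ in $\bigoplus_{v\in\calP}H_v$ by Poitou--Tate duality and reciprocity; see the proof of \cite[Theorem~3.9]{KMR}. Hence $(I\cap L^\perp+L)/L$ is Lagrangian in $L^\perp/L=\bigoplus_{v\in\calP_2}H_v$ by \cite[Lemma~2.2]{KMR}.
\end{proof}

Suppose that $E(\QQ)[2]=0$, and let $K$ be the cubic field generated by a point of order $2$. There is a standard isomorphism, compatible with localization,
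\begin{equation}\label{E:norm}
H^1(\QQ,V)\cong\ker\big(N_{K/\QQ}\colon K^\times/(K^\times)^2\to\QQ^\times/(\QQ^\times)^2\big).
\end{equation}
A class is unramified at an odd prime $p$ of good reduction if and only if it has even valuation at every prime of $K$ above $p$.

\section{Proof of Theorem~\ref{T:explicit}}

For $(a,c)\in\calB(X)$, put $\delta=4c^3+27a$. When $a\delta\neq0$, let $E$ be the elliptic curve $y^2=ax^3+cx+1$. It has the Weierstrass model $y^2=x^3+acx+a^2$, with discriminant $-16a^3\delta$ and
\begin{equation}\label{E:j}
j(E)=6912\,c^3/\delta.
\end{equation}
The reciprocals of the roots of $ax^3+cx+1$ are the roots of $g(x)=x^3+cx^2+a$, which has discriminant $-a\delta$. When $g$ is irreducible, let $K=\QQ(\theta)$ with $g(\theta)=0$. All conjugates of $\theta$ have absolute value at most $2X$.

Fix an integer $z\geq100$ and let $\Sigma$ be the set of primes $p\leq z$. We take $X$ to be an integer that is large in terms of $z$. Implied constants may depend on $z$ unless they are called absolute. We write $\omega(k)$ and $\tau(k)$ for the number of prime divisors and of positive divisors of $k$.

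\subsection{Class group computations}

Call $(a,c)\in\calB(X)$ \emph{regular} if the following hold:
\begin{enumerate}
\item[(a)] $g$ is irreducible, $c\neq0$ and $|a|\geq X^3/z$;
\item[(b)] $\ord_p(ac\delta)\leq1$ for $p\notin\Sigma$, and $\ord_p(a)<z$ for $p\in\Sigma$;
\item[(c)] $\delta$ has a prime factor outside $\Sigma$, and $\omega(ac\delta)\leq z\log\log X$;
\item[(d)] $\#\Cl(K)[2]\leq(\log X)^{3z}$.
\end{enumerate}

\begin{lemma}\label{L:regular}
At most $(C/z+o(1))X^4$ pairs in $\calB(X)$ are not regular, where $C$ is absolute.
\end{lemma}
\begin{proof}
The implied constants in this proof are absolute. The polynomial $g$ is reducible for $O(X^2)$ pairs, so (a) fails for $O(X^4/z)$ pairs. If $p\notin\Sigma$ and $p^2\mid ac\delta$, then either $p^2$ divides one of $a,c,\delta$, or $p$ divides both $a$ and $c$. This happens for $O(X^4/p^2)$ pairs with $ac\delta\neq0$. It follows that (b) fails for $O(X^4/z)$ pairs. The mean of $\omega(ac\delta)$ is $O(\log\log X)$, and only $X^{o(1)}$ values of $\delta$ have all their prime factors in $\Sigma$. So (c) also fails for $O(X^4/z)$ pairs.

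It remains to treat (d). Suppose that $g$ is irreducible and put $\OO=\ZZ[\theta]$. The map $\Pic(\OO)\to\Cl(K)$ is surjective. Its kernel is a quotient of $\prod_{p\mid a\delta}(\OO_K\otimes\ZZ_p)^\times$, so it has $2$-rank at most $3\omega(a\delta)+3$. Let $h(a,c)$ be the number of elements of $\Pic(\OO)[2]$ outside this kernel. Then
\[
\#\Cl(K)[2]\leq\#\Pic(\OO)[2]\leq h(a,c)+2^{3\omega(a\delta)+3}.
\]
In view of (c), it suffices to prove that
\begin{equation}\label{E:h}
\sum_{(a,c)}h(a,c)\ll X^4(\log X)^4.
\end{equation}

Represent a class counted by $h(a,c)$ by an invertible ideal $\mathfrak a$, with $\mathfrak a^2=\alpha\OO$. On $\mathfrak a$ define
\[
\langle u,v\rangle=\Tr_{K/\QQ}\Big(\frac{uv}{\alpha g'(\theta)}\Big),\qquad
\|u\|^2=\sum_{\sigma\colon K\to\mathbb C}\frac{|\sigma u|^2}{|\sigma(\alpha g'(\theta))|}.
\]
The dual of $\mathfrak a$ under the trace form is $g'(\theta)^{-1}\mathfrak a^{-1}$, so the pairing is integral and unimodular. Consequently $\mathfrak a$ has covolume $1$ for $\|\cdot\|$. We also have $|\langle u,v\rangle|\leq\|u\|\|v\|$ and $\|\theta u\|\leq2X\|u\|$.

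Take a reduced basis $e_1,e_2,e_3$ of $\mathfrak a$, with lengths $\lambda_1\leq\lambda_2\leq\lambda_3$ and $\lambda_1\lambda_2\lambda_3\asymp1$. Define integral symmetric matrices by $A_{ij}=\langle e_i,e_j\rangle$ and $B_{ij}=\langle\theta e_i,e_j\rangle$. Multiplication by $\theta$ has matrix $A^{-1}B$, so $(A,B)$ determines $(a,c)$ and the class of $\mathfrak a$. It is therefore enough to count these pairs of matrices. Since $\det(xA-B)=\pm g(x)$ has no linear term,
\begin{equation}\label{E:quadric}
\Tr(A\adj B)=0.
\end{equation}
Let $\epsilon>0$ be a small absolute constant.

First suppose that $\lambda_1\geq\epsilon$. Then all the $\lambda_i$ are bounded, so there are $O(1)$ choices of $A$, and $B_{ij}\ll X$. For each $A$, the left side of \eqref{E:quadric} is a nondegenerate quadratic form in the six entries of $B$, as one sees by reducing to $A=1$ over $\mathbb C$. Such a form has $O(X^4)$ integral zeros of size $O(X)$, cf.~\cite{HB}.

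Now suppose that $\lambda_1<\epsilon$. The first row of $A$ is nonzero, so $\lambda_1\lambda_3\geq1$ and $\lambda_2\ll1$. For $\epsilon$ small enough this forces $A_{11}=A_{12}=0$. Unimodularity then gives $A_{13}=\pm1$ and $A_{22}=\pm1$. Hence $\lambda_2\asymp1$ and $\lambda_3\asymp\lambda_1^{-1}\asymp t$ for some power $t\geq 1$ of $2$. Change the sign of $e_1$ if necessary, and add multiples of $e_1$ to $e_2$ and $e_3$, to arrange that
\[
A_{13}=1,\qquad A_{23}=0,\qquad A_{33}\in\{0,1\}.
\]
The multipliers are $O(t)$ and $O(t^2)$, so the new basis still satisfies $\|e_1\|\ll t^{-1}$, $\|e_2\|\ll1$ and $\|e_3\|\ll t$. There are now four possibilities for $A$, and \eqref{E:quadric} reads
\[
B_{11}(A_{22}B_{33}+A_{33}B_{22})+B_{12}(2B_{23}-A_{33}B_{12})-B_{13}(2B_{22}+A_{22}B_{13})=0.
\]
Write this as $x_1y_1+x_2y_2-x_3y_3=0$ with $x_i=B_{1i}$. The integers $x_i,y_i$ determine $B$, and
\[
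x_1\ll X/t^2,\quad y_1\ll Xt^2,\quad x_2\ll X/t,\quad y_2\ll Xt,\quad x_3,y_3\ll X.
\]

We claim that $x_1\neq0$. Otherwise $w=e_1^2/\alpha$ satisfies $\Tr(w/g'(\theta))=\Tr(\theta w/g'(\theta))=0$. Since $\Tr(\theta^i/g'(\theta))=0,0,1$ for $i=0,1,2$, this gives $w\in\QQ$. Taking norms in $(e_1^{-1}\mathfrak a\OO_K)^2=w^{-1}\OO_K$ shows that $|w|$ is a square. Thus $\mathfrak a\OO_K$ is principal, contrary to our choice of $\mathfrak a$.

In particular $t^2\ll X$. So there are $O(\log X)$ values of $t$, and $O(X^2)$ choices of $(x_2,y_2)$ for each. For $i=1,3$, let $r_i(k)$ count the allowed $(x_i,y_i)$ with $x_iy_i=k$. We have $r_i(k)\leq2\tau(k)$ for $k\neq0$, and $r_i(0)\ll X$ since $x_1\neq0$. Hence $\sum_kr_i(k)^2\ll X^2(\log X)^3$. By the Cauchy--Schwarz inequality, each $(x_2,y_2)$ extends to $O(X^2(\log X)^3)$ solutions. This proves \eqref{E:h}.
\end{proof}

For a regular pair, $-a\delta$ is not a square by (b) and (c), so $K/\QQ$ is not Galois. Let $\calP_0$ consist of $\Sigma$ and the primes dividing $ac\delta$. By \eqref{E:norm} and the unit theorem, the number of classes in $H^1(\QQ,V)$ unramified at all primes outside $\calP_0$ is at most
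\begin{equation}\label{E:size}
2^{3+3\#\calP_0}\cdot\#\Cl(K)[2]\leq(\log X)^{6z}.
\end{equation}

\subsection{Auxiliary primes}

Let $(a,c)$ be regular. Let $\calH_0\subseteq\QQ^\times/(\QQ^\times)^2$ be generated by $-1$, the primes in $\Sigma$ and the primes dividing $a$. Then $\#\calH_0\leq(\log X)^z$, and $\Delta:=-a\delta$ does not lie in $\calH_0$.

Call a prime $\ell\notin\calP_0$ \emph{auxiliary} if $\leg{\Delta}{\ell}=-1$ and $\leg{b}{\ell}=1$ for all $b\in\calH_0$. Such a prime is congruent to $1$ modulo $8$. By quadratic reciprocity, it is a square in $\QQ_p$ whenever $p\in\Sigma$ or $p\mid a$. Its Frobenius acts on $V$ with order $2$, so $H_\ell^\ur=\FF_2$. Put
\[
Y=\exp\big((\log X)^{1/10}\big).
\]

\begin{lemma}\label{L:aux}
All but $o(X^4)$ regular pairs have the following property. Let $\calP\supseteq\calP_0$ be a set of primes with product at most $X^8$. Let $\calH\subseteq H^1(\QQ,V)$ be a group of order at most $(\log X)^{6z}$ whose elements are unramified at all primes outside $\calP$. Then for each homomorphism $\phi\colon\calH\to\FF_2$, there is an auxiliary prime $\ell\leq Y$ outside $\calP$ with $\xi_\ell=\phi(\xi)$ for all $\xi\in\calH$.
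\end{lemma}
\begin{proof}
Consider the family of Artin representations consisting of the nontrivial quadratic characters of $\QQ$ and the representations $\rho_\beta=\operatorname{Ind}_F^\QQ\chi_\beta$. Here $F$ is a non-Galois cubic field, $\beta\in F^\times$ lies outside $\QQ^\times(F^\times)^2$, and $\chi_\beta$ is the character of $F(\sqrt\beta)/F$.

Each $\rho_\beta$ is irreducible. Indeed, otherwise $\chi_\beta$ is the restriction of a character $\psi$ over $\QQ$. Then $\psi^2=1$ because $F$ has no nontrivial abelian subextension, and so $\beta\in\QQ^\times(F^\times)^2$. Hence $\rho_\beta$ is cuspidal automorphic \cite[\S14]{JPSS}. The family satisfies the Ramanujan bound, has finitely many archimedean types, and has $x^{O(1)}$ members of conductor at most $x$. The zero density theorem of Kowalski and Michel \cite[Theorem~2]{KM} thus gives absolute constants $0<\eta<1/4$ and $C_1\geq1$ such that, for $\Theta\geq2$, only
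\begin{equation}\label{E:density}
O(\Theta^{C_1}x^{1/100})
\end{equation}
members of conductor at most $x$ have an $L$-function with a zero in the region $\operatorname{Re}s\geq1-\eta$, $|\operatorname{Im}s|\leq\Theta$. Take $\Theta=(\log X)^{9z}$ and call these members \emph{bad}.

Discard $(a,c)$ if some bad $\rho_\beta$ of conductor at most $X^{25}$ is induced from $K$. The field cut out by $\rho_\beta$ has degree at most $48$ and contains $K$, so \eqref{E:density} leaves $O(X^{1/2})$ possibilities for $K$. A cubic field contains $O(X^3)$ integers $\theta$ with all conjugates bounded by $2X$. This bound is uniform, since distinct integers differ by at least $1$ in some embedding. We have thus discarded $O(X^{7/2})$ pairs.

Also discard $(a,c)$ if some bad quadratic character of conductor $r>\Theta^{4C_1}$ is unramified at all primes outside $\Sigma$ that do not divide $a\delta$. Such an $r$ is $O(X^6)$ and accounts for $O(\tau(r)(X^4/r+X))$ pairs. Summing over dyadic ranges with \eqref{E:density} gives $o(X^4)$ pairs.

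Fix a remaining pair. Let $\rho$ be either a representation $\rho_\beta$ induced from $K$ and unramified at all primes outside $\calP$, or the character of a nontrivial element of $\calH_0\cup\Delta\calH_0$. Its conductor is $O(X^{24})$, since it is tame at primes $p>3$. We have
\begin{equation}\label{E:PNT}
\sum_{\ell\leq Y,\ \ell\notin\calP}\Tr\rho(\operatorname{Frob}_\ell)\log\ell\ll Y(\log X)^{-8z}.
\end{equation}
For a character of conductor at most $\Theta^{4C_1}=(\log Y)^{O(1)}$, this is the Siegel--Walfisz theorem. In the other cases $\rho$ is not bad, and the truncated explicit formula \cite[Chapter~5]{IK} bounds the sum by $O((Y^{1-\eta}+Y/\Theta)(\log X)^3)$.

If $\ell\notin\calP$ and $\leg{\Delta}{\ell}=-1$, then $K$ has a unique prime $\mathfrak l$ of degree $1$ above $\ell$. View $\xi\in\calH$ as a square class of $K$ by \eqref{E:norm}. Its norm is a square, so $\xi_\ell=0$ if and only if $\leg{\xi}{\mathfrak l}=1$. For $\beta=b\xi$ with $b\in\calH_0$ and $\xi\in\calH$, consider
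\[
\Psi(b,\xi)=\sum_{\ell\leq Y,\ \ell\notin\calP,\ (\Delta/\ell)=-1}\leg{\beta}{\mathfrak l}\log\ell.
\]
If $\xi$ is nontrivial, then $\beta\notin\QQ^\times(K^\times)^2$, because a rational number whose norm from $K$ is a square is itself a square. In this case $2\Psi$ is the difference of the sums \eqref{E:PNT} for $\rho_\beta$ and $\rho_{\beta\Delta}$. If $\xi$ is trivial, then $2\Psi$ is the difference of the corresponding sums for the characters of $b$ and $b\Delta$. So $\Psi\sim Y/2$ when $b$ and $\xi$ are both trivial, and $\Psi\ll Y(\log X)^{-8z}$ otherwise. There are at most $(\log X)^{7z}$ pairs $(b,\xi)$, so $\sum_{b,\xi}(-1)^{\phi(\xi)}\Psi(b,\xi)>0$. By orthogonality, only primes of the desired kind contribute to this sum.
\end{proof}

\subsection{Selmer group computations}

Fix a regular pair with the property in Lemma~\ref{L:aux}. Let $\calC$ be the set of primes outside $\Sigma$ that divide $c$; the curve $E$ has good reduction at each of them. Put
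\[
W=\bigoplus_{p\in\calC}H_p,\qquad U=\bigoplus_{p\in\calC}H_p^\ur.
\]
We will have no control over the square class of $Q$ at these primes, so we prepare for all possibilities at once.

Let $N$ be a product of distinct auxiliary primes. Let $\calS(N)$ be the group of $\xi\in H^1(\QQ,V)$ such that, for each place $v\notin\calC$,
\[
\xi_v\in\begin{cases}
\calL_v(-ac)&\text{if $v\in\Sigma\cup\{\infty\}$,}\\
\calL_v(-1)&\text{if $v\notin\Sigma$ and $v\mid a$,}\\
H_v^\ram&\text{if $v\mid N$,}\\
\calL_v(1)&\text{otherwise.}
\end{cases}
\]
Let $\calS_0(N)$ and $I(N)$ be the kernel and image of $\calS(N)\to W$. By Lemma~\ref{L:global}, $I(N)$ is Lagrangian. Hence
\begin{equation}\label{E:dim}
\dim\calS(N)=\dim\calS_0(N)+\dim U.
\end{equation}

\begin{lemma}\label{L:N}
We can choose $N\leq\exp((\log X)^{1/9})$ so that $\calS_0(N)=0$ and $I(N)=U$.
\end{lemma}
\begin{proof}
For a Lagrangian $L\subseteq W$, let $\calS_L(N)$ be its preimage in $\calS(N)$. Let $\ell\nmid N$ be auxiliary, and let $\phi\colon\calS(N)\to H_\ell^\ur$ be the localization map. If the condition at $\ell$ is dropped from the definition of $\calS_L(N)$, the resulting group has image $H_\ell^\ur$ or $H_\ell^\ram$ in $H_\ell$, by Lemmas~\ref{L:local}(iii) and~\ref{L:global}. The two cases give the following rules:
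\begin{enumerate}
\item if $\phi$ is nonzero on $\calS_L(N)$, then $\calS_L(N\ell)=\calS_L(N)\cap\ker\phi$;
\item if $\phi$ is zero on $\calS_L(N)$, then $\dim\calS_L(N\ell)=\dim\calS_L(N)+1$.
\end{enumerate}
Applying (1) with $L=I(N)$ shows that
\begin{equation}\label{E:strict}
\calS_0(N\ell)=\calS_0(N)\cap\ker\phi\quad\text{whenever }\phi\neq0.
\end{equation}

Start with $N=1$ and adjoin one prime $\ell\leq Y$ at a time, prescribing $\phi$ by Lemma~\ref{L:aux} with $\calH=\calS(N)$ and $\calP=\calP_0\cup\{p:p\mid N\}$. As long as $\calS_0(N)\neq0$, take $\phi$ nonzero on $\calS_0(N)$. This lowers $\dim\calS_0(N)$ by one. Once $\calS_0(N)=0$, and as long as $I(N)\neq U$, take a nonzero $\phi$ that vanishes on the proper subspace $\calS_U(N)\cong I(N)\cap U$. By \eqref{E:strict} and (2), the group $\calS_0(N)$ stays trivial and $\dim(I(N)\cap U)$ rises by one.

The process ends after at most $\dim\calS(1)$ steps, and $\dim\calS(1)\ll\log\log X$ by \eqref{E:size}. So $N\leq Y^{O(\log\log X)}\leq\exp((\log X)^{1/9})$ throughout. By \eqref{E:dim}, the order of $\calS(N)$ never increases. Since $|ac\delta|\leq31X^7$, the hypotheses of Lemma~\ref{L:aux} hold at every step.
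\end{proof}

\subsection{Computation of the Mordell--Weil group}

Keep the pair $(a,c)$, and fix $N$ as in Lemma~\ref{L:N}. Let $a_0=\operatorname{sign}(a)\prod_{p\in\Sigma}p^{\ord_p(a)}$.

\begin{lemma}\label{L:MW}
Suppose that the integers $m$ and $n$ satisfy the following:
\begin{enumerate}
\item[(i)] $m^2+n^2\in N(\QQ^\times)^2$;
\item[(ii)] $Q/a$ is a square in $\QQ_v$ for all $v\in\Sigma\cup\{\infty\}$;
\item[(iii)] $q=Q/a_0$ is a prime that is not in $\Sigma$ and does not divide $ac\delta N$.
\end{enumerate}
Then $E^d(\QQ)\cong\ZZ^2$ and $\Sha(E^d/\QQ)[2]=0$.
\end{lemma}
\begin{proof}
The forms $R$ and $S$ have no common projective zero over any field. If $q$ divided one of them, it would divide both and hence also $m$ and $n$, contradicting $q^2\nmid Q$. Moreover $m^2\not\equiv n^2\pmod q$, since otherwise $Q\equiv n^{12}\delta\not\equiv0$. So the abscissas $x_1,x_2$ of $P_1,P_2$ are $q$-adic units that are distinct modulo $q$.

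The cubic $f(x)=ax^3+cx+1$ is separable modulo $q$, and $\ord_qf(x_i)=1$. It therefore has roots $r_1,r_2,r_3\in\ZZ_q$, distinct modulo $q$, with $\ord_q(x_i-r_i)=1$ for $i=1,2$. The group $E^d(\QQ_q)/2E^d(\QQ_q)$ has dimension $2$, and its Kummer map is $(x,y)\mapsto(ad(x-r_i))_{i=1,2,3}$. The images of $P_1$ and $P_2$ have valuations $(0,1,1)$ and $(1,0,1)$ modulo $2$. Hence $P_1$ and $P_2$ are independent in $E^d(\QQ)/2E^d(\QQ)$.

Now take $\xi\in\Sel_2(E^d)$ with $\xi_q=0$. We check that $\xi\in\calS(N)$, using Lemma~\ref{L:local} and the fact that $d$ has the square class of $-cNQ$.
\begin{itemize}
\item If $v\in\Sigma\cup\{\infty\}$, then $N$ and $Q/a$ are squares in $\QQ_v$. So $\calL_v(d)=\calL_v(-ac)$.
\item If $p\notin\Sigma$ divides $a$, then $N$ is a square in $\QQ_p$ and $Q$ is a unit congruent to $c^3S^2$. So $\calL_p(d)=\calL_p(-1)$.
\item If $p\mid N$, then $\ord_p(d)$ is odd. So $\calL_p(d)=H_p^\ram$.
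\item At any other prime $p\notin\calC\cup\{q\}$, the integer $\ord_p(d)$ is even. The curve $E$ has good reduction, or multiplicative reduction with discriminant of valuation $1$. So $\calL_p(d)=\calL_p(1)$.
\end{itemize}
Thus $\xi\in\calS(N)$, and $I(N)=U$ shows that $\xi$ is unramified at each $p\in\calC$. For these primes $\ord_p(d)$ is odd, so $\xi_p=0$ by Lemma~\ref{L:local}(ii). Therefore $\xi\in\calS_0(N)=0$.

We have shown that $\Sel_2(E^d)$ injects into $\calL_q(d)$, which has dimension $2$. By \eqref{E:Sel}, the points $P_1,P_2$ are a basis of $E^d(\QQ)/2E^d(\QQ)$, and $\Sha(E^d/\QQ)[2]=0$. There is no rational point of order $2$, since $f$ is irreducible. The reduction of $E^d$ at $q$ has type $\operatorname{I}_0^*$, so a rational point of odd prime order would have order $q$. Since $q>100$, this is excluded by Mazur's theorem \cite{Maz}. Hence $E^d(\QQ)\cong\ZZ^2$.
\end{proof}

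\subsection{Prime values}

The integer $N$ depends on $(a,c)$. We therefore need an exceptional set small enough to be summed over all possible $N$.

\begin{lemma}\label{L:primes}
Let $N\leq\exp((\log X)^{1/9})$ be a product of distinct primes outside $\Sigma$, each congruent to $1$ modulo $4$. Suppose that $N$ is a square in $\QQ_p$ for all $p\in\Sigma$. Then for all but
\[
O\big(X^4\exp(-\tfrac13(\log X)^{1/5})\big)
\]
of the regular pairs with $\gcd(a,N)=1$, there are $m$ and $n$ satisfying \textup{(i)--(iii)} of Lemma~\ref{L:MW}. The implied constant does not depend on $N$.
\end{lemma}

The proof takes five steps. The fundamental lemma of the sieve \cite[Fundamental Lemma~6.3]{IK} is used several times. The approximation to the primes in Step~1 is of the kind used by Tao and Ter\"av\"ainen \cite{TT}.

\begin{proof}
\emph{Step 1: a model for the primes.} Let $s_1\geq4$ be a large absolute constant, and let $s_2$ be a constant that is large in terms of $s_1$. Let $\vartheta(k)$ be $\log k$ when $k$ is prime and $0$ otherwise. We use the prime number theorem in the following form \cite[Chapters~14 and~20]{Dav}. For $x\leq T$ with $X\leq T\leq X^4$, for $r\leq\exp(\sqrt{\log X})$ and for $\gcd(b,r)=1$,
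\begin{equation}\label{E:Page}
\sum_{\substack{k\leq x\\k\equiv b\ (r)}}\vartheta(k)=\frac1{\varphi(r)}\Big(x-1_{r_0\mid r}\,\chi_0(b)\frac{x^\beta}\beta\Big)+O\big(T\exp(-c_0\sqrt{\log X})\big).
\end{equation}
Here $c_0>0$ is absolute. The term with $\chi_0$ may be absent. If it is present, $\chi_0$ is a single primitive real character depending only on $X$, of conductor $r_0$, and its zero $\beta$ satisfies $1-\beta\gg1/r_0$.

Put $Z_1=\exp((\log X)^{1/5})$. If $\chi_0$ is present and $r_0\leq Z_1^{s_2}$, put $Z=Z_1^{100s_2}$ and $w(k)=1-\chi_0(k)k^{\beta-1}$. Otherwise put $Z=Z_1$ and $w(k)=1$. In both cases
\begin{equation}\label{E:w}
Z^{-1/100}\ll w(k)\leq2\qquad(k\geq3).
\end{equation}
Set
\[
G=Z^{s_1},\qquad P=Z^{s_2},\qquad T=3G^{25}X^3.
\]
Note that $N\leq Z$ and $\log P\ll(\log X)^{1/5}$. When $w=1$, the term with $\chi_0$ in \eqref{E:Page} does not occur for any $r\leq P$.

Let $\Lambda_P(k)$ be $\prod_{p\leq P}(1-1/p)^{-1}$ if $k$ has no prime factor $p\leq P$, and $0$ otherwise. For a modulus $r\leq P^2$ with no prime factor above $P$, the fundamental lemma shows that the sum of $\Lambda_P(k)$ over $k\leq x\leq T$ in a reduced class modulo $r$ is $x/\varphi(r)+O(T\exp(-\sqrt{\log X}))$. For $r\leq P$, apply this to the modulus $r$, and also to $\operatorname{lcm}(r,r_0)$ if $w\neq1$. The primitive character $\chi_0$ sums to zero over the reduced classes lifting a given class modulo $r$, unless $r_0\mid r$. After partial summation, $w\Lambda_P$ has the same main term as in \eqref{E:Page}. Hence
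\begin{equation}\label{E:AP}
\sum_{k\leq x,\ k\equiv b\ (r)}(\vartheta-w\Lambda_P)(k)\ll TP^{-10}\qquad(x\leq T,\ r\leq P,\ b\in\ZZ).
\end{equation}

\smallskip
\emph{Step 2: the candidates for $(m,n)$.} Choose $\nu=\nu_1+i\nu_2\in\ZZ[i]$ of norm $N$ with $\nu_1$ odd. For $p\in\Sigma$, choose a square root $n_p\in\ZZ_p^\times$ of $N$ so that $(n_p+\nu_1)/2$ is a unit; one of the two signs works. Then $\gamma_p=(n_p+\bar\nu)/2$ lies in $\ZZ[i]\otimes\ZZ_p$ and
\[
\nu\gamma_p^2=N(n_p+\nu_1)/2\in\ZZ_p^\times.
\]
For $\gamma\in\ZZ[i]$, define $m+in=\nu\gamma^2$. Let $\Gamma_0$ be the set of $\gamma$ that are congruent to $\gamma_p$ modulo $p^z$ for all $p\in\Sigma$ and lie in a square centred at $Ge^{-i\arg(\nu)/2}$. We take the side of the square to be $\asymp G$, but small enough that $|\gamma|\asymp G$ and $|n|\leq|m|/z$ on it. Let $\Gamma$ consist of the $\gamma\in\Gamma_0$ divisible by no rational prime $p>Z$. Then $\#(\Gamma_0\setminus\Gamma)\ll G^2/Z$.

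For $\gamma\in\Gamma$, write $Q=Q_\gamma=A_\gamma a+B_\gamma c^3$ with $A_\gamma=R^3$ and $B_\gamma=S^2$. We have $1\leq A_\gamma\leq G^{25}$ and $0\leq B_\gamma\leq G^{25}$. No prime $p>Z$ divides both $A_\gamma$ and $B_\gamma$, since it would divide $\nu\gamma^2$ and hence $\gamma$.

Let $(a,c)$ be regular. Condition (i) holds by construction. For $p\in\Sigma$ we have $p\nmid m$, $p^z\mid n$ and $\ord_p(a)<z$. So $Q/a\equiv m^{12}\pmod{p^z}$ is the square of a $p$-adic unit. Also $|c^3S^2/(aR^3)|\leq4/z^3$, so $Q/a\geq R^3/2$. This proves (ii). It also shows that $Q/a_0$ is an integer greater than $31X^3$ with no prime factor in $\Sigma$. Thus (iii) holds as soon as $Q/a_0$ is prime.

For $\gamma,\gamma'\in\Gamma$, abbreviate the coefficients to $A,B,A',B'$ and put $D=A'B-AB'$. For fixed $\gamma$, this is a nonzero binary form of degree $24$ in the coordinates of $\gamma'$. So $D=0$ for only $O(G^3)$ pairs $(\gamma,\gamma')$.

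\smallskip
\emph{Step 3: replacing the primes by the model.} Fix one of the $O(1)$ possible values of $a_0$. Let $F(k)=(\vartheta-w\Lambda_P)(k/a_0)$ if $|k|\leq T$ and $k/a_0$ is a positive integer, and let $F(k)=0$ otherwise. We claim that
\begin{equation}\label{E:var1}
\sum_{(a,c)\in\calB(X)}\Big|\sum_{\gamma\in\Gamma}F(Q_\gamma)\Big|^2\ll X^4G^3(\log X)^2.
\end{equation}
Majorize the range of $a$ by $2\kappa(a)$, where $\kappa(a)=\max(0,1-|a|/(2X^3))$, and expand the square. Since $F\ll\log X$, the terms with $D=0$ are acceptable.

Suppose that $D\neq0$. Write $e(t)=e^{2\pi it}$, $\widehat F(t)=\sum_kF(k)e(kt)$ and $\Omega(t)=\sum_{|c|\leq X}e(c^3t)$, and define $\widehat\kappa$ in the same way as $\widehat F$. By orthogonality,
\[
\sum_{|c|\leq X}\sum_a\kappa(a)F(Q_\gamma)F(Q_{\gamma'})=\int_0^1\!\!\int_0^1\widehat\kappa(Au)\,\widehat F(A't-u)\,\widehat F(-At)\,\Omega(Bu-Dt)\,dt\,du.
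\]
We show that this is $O(X^4/G)$. Let $\|u\|$ now denote the distance from $u$ to $\ZZ$. The Fej\'er kernel $\widehat\kappa$ is nonnegative, has integral $1$, and satisfies $\widehat\kappa(u)\ll X^{-3}\|u\|^{-2}$. For every $u$, Parseval's identity gives
\[
\int_0^1|\widehat F(A't-u)\widehat F(-At)|\,dt\ll T(\log X)^2.
\]
So the region where $\|Au\|>G^{50}/X^3$ or $|\Omega(Bu-Dt)|\leq X/G^{50}$ contributes $O(XT(\log X)^2/G^{50})$, which is $O(X^4/G)$.

In the remaining region, Weyl's estimate \cite[Lemma~4.4]{GT} gives an integer $1\leq r\leq G^{O(1)}$ with $\|r(Bu-Dt)\|\leq G^{O(1)}/X^3$. Together with the bound on $\|Au\|$, this gives $\|rADt\|\leq G^{O(1)}/X^3$, with absolute exponents. If $s_2$ is large enough, both $t$ and $At$ are therefore within $P/T$ of a fraction with denominator at most $P$. Such $t$ form a set of measure $O(P^3/T)$. On this set, \eqref{E:AP} and partial summation give $\widehat F(-At)\ll TP^{-8}$. Bounding $\widehat F(A't-u)$ and $\Omega$ trivially, we find that the region contributes $O(XTP^{-5}\log X)$. This is also $O(X^4/G)$, and \eqref{E:var1} follows.

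\smallskip
\emph{Step 4: lowering the sieve level.} For $y\in\{Z,P\}$, let $\rho_y(k)$ be $\prod_{z<p\leq y}(1-1/p)^{-1}$ if $k$ has no prime factor in $(z,y]$, and $0$ otherwise. We claim that
\begin{equation}\label{E:var2}
\sum_{(a,c)\in\calB(X)}\Big|\sum_{\gamma\in\Gamma}(\rho_P-\rho_Z)(Q_\gamma)\Big|^2\ll X^4G^4Z^{-1}(\log X)^3.
\end{equation}
Expand the square. Since $\rho_y\ll\log X$, we may again assume that $D\neq0$. We may also omit $c=0$ and the $O(X\log X/Z)$ values of $c$ that share a prime factor $p>Z$ with $AA'$.

Fix one of the remaining $c$. Modulo each prime $p>Z$, the polynomials $Q_\gamma$ and $Q_{\gamma'}$ in $a$ are nonzero and have degree at most $1$. For $y,y'\in\{Z,P\}$, the fundamental lemma shows that the mean of $\rho_y(Q_\gamma)\rho_{y'}(Q_{\gamma'})$ over $|a|\leq X^3$ is
\[
\prod_{z<p\leq P}\sigma_p(y,y')+O(1/Z),
\]
where $\sigma_p(y,y')$ is the mean over $a$ modulo $p$ of the factors at $p$. (If one of the polynomials vanishes identically modulo some $p\in(z,Z]$, then the mean and the product are both zero.)

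The factors with $p\leq Z$ do not depend on $(y,y')$, and their product is $O((\log Z)^2)$. For $p>Z$ we have $\sigma_p=1+O(p^{-2})$ if $p\nmid AA'Dc$, because the two polynomials then have distinct roots. For the $O(\log X)$ other primes $p>Z$ we have $\sigma_p=1+O(1/p)$. So the product over $p>Z$ is $1+O(\log X/Z)$. The four means thus agree up to $O((\log X)^3/Z)$, and taking their alternating sum proves \eqref{E:var2}.

\smallskip
\emph{Step 5: sieving the candidates.} Let $(a,c)$ be regular with $\gcd(a,N)=1$, and let $p\notin\Sigma$. We check that $Q_\gamma$, as a binary form of degree $24$ in the coordinates of $\gamma$, is nonzero modulo $p$. Over $\overline\FF_p$ we may treat $\gamma$ and $\bar\gamma$ as independent variables, with $m+in=\nu\gamma^2$ and $m-in=\bar\nu\bar\gamma^2$.

If $p\nmid N$, then every $(m,n)$ occurs. The values of $Q$ at $(1,0)$ and $(1,1)$ are $a$ and $\delta$, which are not both zero modulo $p$. If $p\mid N$, then exactly one of $\nu,\bar\nu$ vanishes in $\overline\FF_p$. So some $(m,n)$ with $n^2=-m^2\neq0$ occurs, and there $Q=am^{12}\neq0$.

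It follows that $p\mid Q_\gamma$ for a proportion at most $24/p$ of the classes $\gamma$ modulo $p$. If $s_1$ is large enough, the fundamental lemma gives $\gg G^2(\log Z)^{-24}$ elements $\gamma\in\Gamma_0$ for which $Q_\gamma$ has no prime factor in $(z,Z]$. Since $\#(\Gamma_0\setminus\Gamma)\ll G^2/Z$, we get
\[
\sum_{\gamma\in\Gamma}\rho_Z(Q_\gamma)\gg G^2(\log Z)^{-24}.
\]

By \eqref{E:var1} and \eqref{E:var2}, all but $O(X^4Z^{-1/3})$ pairs satisfy
\[
\Big|\sum_{\gamma\in\Gamma}F(Q_\gamma)\Big|\leq G^2Z^{-1},\qquad\Big|\sum_{\gamma\in\Gamma}(\rho_P-\rho_Z)(Q_\gamma)\Big|\leq G^2Z^{-1/4},
\]
the first for every possible value of $a_0$. For a regular pair we also have $\Lambda_P(Q_\gamma/a_0)\geq\rho_P(Q_\gamma)$ by Step~2. Using \eqref{E:w}, we conclude that each regular pair outside the exceptional set with $\gcd(a,N)=1$ satisfies
\[
\sum_{\gamma\in\Gamma}\vartheta(Q_\gamma/a_0)\gg G^2Z^{-1/100}(\log Z)^{-24}>0.
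\]
So some $Q_\gamma/a_0$ is prime. The lemma follows since $Z\geq Z_1$.
\end{proof}

We can now finish the proof of Theorem~\ref{T:explicit}. Remove from $\calB(X)$ the pairs that are not regular, the exceptions to Lemma~\ref{L:aux}, and the exceptions to Lemma~\ref{L:primes} for every allowed $N$. The last set has size
\[
O\big(X^4\exp\big((\log X)^{1/9}-\tfrac13(\log X)^{1/5}\big)\big)=o(X^4).
\]
For each remaining pair, Lemma~\ref{L:N} gives a product $N$ of auxiliary primes. It is prime to $a$ and satisfies the hypotheses of Lemma~\ref{L:primes}. That lemma supplies $m$ and $n$, and Lemma~\ref{L:MW} gives the desired conclusion. By Lemma~\ref{L:regular}, we have removed at most $(C/z+o(1))X^4$ pairs in all. The theorem follows because $z$ may be taken arbitrarily large.

\section{Proof of Theorem~\ref{T:main} and Corollary~\ref{C:main}}

Take $j\in\QQ$ with $H(j)\leq T$, and write $j=b^3/k$ with $|b|^3,|k|\leq T$. Put
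\[
a=4(1728k-b^3),\qquad c=3b,\qquad X=\lceil20T^{1/3}\rceil.
\]
Then $(a,c)\in\calB(X)$ and $\delta=27\cdot6912\,k$, so $6912\,c^3/\delta=j$. In particular, different $j$ give different pairs. By \eqref{E:j} and Theorem~\ref{T:explicit}, only $o(T^{4/3})$ of these $j$ lie outside $J$. On the other hand, coprime pairs $(b,k)$ with $k>0$ give $\gg T^{4/3}$ distinct values of $j$. This proves Theorem~\ref{T:main}.

A thin subset of $\QQ$ has $O(T)$ elements of usual height at most $T$ \cite[\S9.7]{Ser97}. The usual height is bounded by $H$, so every thin set has density $0$ with respect to $H$. Hence $J$ is not thin.

By Mazur \cite{Maz}, only finitely many primes occur as degrees of isogenies of elliptic curves over $\QQ$. The $j$-invariants of curves admitting such an isogeny therefore form a thin set. For a regular pair, (b), (c) and \eqref{E:j} give a prime $p$ with $\ord_p(j)=-1$. Letting $z$ grow in Lemma~\ref{L:regular}, we see that almost every $j\in J$ has such a prime and lies outside this thin set.

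Take a curve $E/\QQ$ with such an invariant and $E(\QQ)\cong\ZZ^2$, and let $\ell$ be any prime. The image of Galois in $\operatorname{GL}_2(\FF_\ell)$ is irreducible. Its order is divisible by $\ell$, because $E$ is a quadratic twist of a Tate curve over $\QQ_p$ whose parameter has valuation $1$. So the image contains $\operatorname{SL}_2(\FF_\ell)$ by \cite[Proposition~15]{Ser72}. Its determinant is the cyclotomic character, which is surjective. This proves Corollary~\ref{C:main}.

\end{document}
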